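\documentclass[12pt, reqno]{article}

\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On realizing GKM fiber bundles with full flag fibers\\ by an explicit cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goertsches, Konstantis, Wardenski and Zoller gave a criterion, in terms of the twist automorphism, for a fiberwise signed GKM fiber bundle over a polygon with full flag fiber to come from a fiber bundle of manifolds. We give a short proof of their theorem. In the realizable case, one formula provides all the transition functions. In the other case, one fundamental weight provides a class on the fiber that does not extend. Two examples show that the conventions on signs and coefficients cannot be relaxed.
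\end{abstract}

\section{Introduction}

A torus action with few fixed points and few one-dimensional orbits can often be described by finite combinatorial data. For symplectic toric manifolds these data are polytopes, and Delzant \cite{Del} determined exactly which ones occur. For GKM manifolds \cite{GKM} they are labeled graphs, axiomatized by Guillemin and Zara \cite{GZ}, and no comparable description is available. One can try to realize a graph by fibering it over a smaller one, using the GKM fiber bundles of Guillemin, Sabatini and Zara \cite{GSZ}. This leads to the question of which such bundles come from equivariant fiber bundles of manifolds.

Suppose that the base graph $B$ is a polygon. The case of a $\CC P^1$-fiber was treated by Goertsches, Konstantis and Zoller \cite{GKZ}. Goertsches, Konstantis, Wardenski and Zoller \cite{GKWZ} took as fiber the graph $\Gamma$ of $G/T$, where $T$ is a maximal torus of a compact simply connected Lie group $G$; an earlier version of their result is in Wardenski's thesis \cite{War}. Transport around $B$ gives an automorphism $\Phi$ of $\Gamma$, called the twist. If it preserves the standard signs of the labels, it factors uniquely as $\Phi_1\circ\Phi_2$, with $\Phi_1$ a left translation of the Weyl group and $\Phi_2$ induced by a symmetry of the Dynkin diagram. We reprove their main result \cite[Theorems 1.1 and 5.2]{GKWZ} (cf.\ Theorem \ref{thm:main}):

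\begin{theorem}\label{thm:intro}
Consider a fiberwise signed GKM fiber bundle $\Gamma\to\Gamma'\to B$ whose fiber is the graph of $G/T$ and whose base is $2$-regular. Suppose that the labels of $B$ have connected common kernel and that the twist $\Phi=\Phi_1\circ\Phi_2$ preserves the signed structure of $\Gamma$.
\begin{enumerate}[label=$(\roman*)$]
\item If $\Phi_2=\Id$, then $\Gamma'\to B$ is induced by a smooth $T$-equivariant fiber bundle $Z\to X$ of GKM manifolds, whose fibers over the fixed points are twisted equivariantly diffeomorphic to $G/T$. The base $X$ is a quasitoric $4$-manifold, or $S^4$ if $B$ has two vertices.
\item If $\Phi_2\neq\Id$, then the restriction $H^2(\Gamma')\to H^2(\Gamma)$ is not onto, and no equivariant fiber bundle of GKM manifolds induces $\Gamma'\to B$.
\end{enumerate}
\end{theorem}

The statement in \cite{GKWZ} also assumes that $\Phi$ preserves the canonical connection, which we do not need. On the other hand, we have made three points explicit, without which the statement would be false.
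\begin{itemize}
\item The bundle is fiberwise signed. This is the setting announced in the abstract of \cite{GKWZ} and used in the proof there. It is needed for $(i)$ only (Example \ref{ex:signs}), and it excludes no case in which the conclusion of $(i)$ holds (Remark \ref{rem:signs}).
\item GKM manifolds have no odd \emph{integral} cohomology. The definition in \cite{GKWZ} asks for this only rationally, but integral cohomology is then identified there with graph cohomology, which lies in even degrees. With the rational definition, the last claim of $(ii)$ holds over simply connected bases and fails in general (Example \ref{ex:rational}).
\item A quasitoric $4$-manifold has at least three fixed points, so a base graph with two vertices is realized by $S^4$, as in \cite{GKZ}.
\end{itemize}

The proof of $(i)$ in \cite{GKWZ} removes a disk from the orbit polygon, builds a bundle over what remains, identifies its boundary with a mapping torus, and trivializes the latter in order to close the hole. Smoothness rests on a separate theorem about sections of orbit maps. We instead use the standard charts of $X$ and write down the transition functions
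\[
g_{ij}=\rho_i(\theta)\,h_ih_j^{-1}\,\rho_j(\theta)^{-1}.
\]
Here $\theta$ is the angle coordinate of $X$, the $\rho_i\in\Aut(T)$ are read off from the labels, and all $h_i$ but one are equal to $1$. The cocycle condition, equivariance and smoothness can be checked directly on this formula. The proof of $(ii)$ in \cite{GKWZ} determines how automorphisms act on $H^2(G/T)$, by way of the Borel construction, and then compares pullbacks edge by edge. We use one class and one edge, and record only whether the class has equal values at the two ends.

Three ideas are taken from \cite{GKWZ}: the local product models, the connectedness of the centralizer of the kernel of the base action, and following a vertical edge around the base. Transition functions of the above shape with a constant middle factor describe algebraic bundles on toric varieties; see Kaneyama \cite{Kan} and Biswas, Dey and Poddar \cite[Theorem 3.2]{BDP}. Letting this factor vary over the orbit space is in the spirit of the topological classification of Hambleton and Hausmann \cite{HH}. Our proof uses no result of these four papers.

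Section \ref{sec:prelim} fixes notation and recalls standard facts, and Section \ref{sec:autos} derives the factorization of the twist. The theorem is proved in Section \ref{sec:real}. Section \ref{sec:examples} contains the examples concerning the conventions and is not needed for the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{GKM actions and graphs}

Let $T$ be a compact torus and $\Lambda=\Hom(T,S^1)$ its weight lattice, written additively. The \emph{one-skeleton} of a $T$-manifold is the union of the orbits of dimension at most one. A \emph{GKM manifold} is a closed connected orientable $T$-manifold $M$ with $H^{\mathrm{odd}}(M;\ZZ)=0$, with finitely many fixed points, and whose one-skeleton consists of finitely many invariant $2$-spheres. If only $H^{\mathrm{odd}}(M;\QQ)=0$ is required, we speak of a \emph{rational GKM manifold}. The graph of $M$ has the fixed points as vertices and the spheres as edges, each labeled by its weight in $\Lambda/\pm1$. A map is \emph{twisted equivariant} if it is equivariant up to an automorphism of $T$.

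An abstract \emph{GKM graph} is a finite connected regular graph without loops, with edge labels in $\Lambda/\pm1$ that are pairwise linearly independent at each vertex. It must also admit a \emph{compatible connection}. This matches the edges at the two ends of each edge $e$, and $e$ with itself, so that matched labels agree up to sign modulo the label of $e$. An \emph{isomorphism} of GKM graphs is a graph isomorphism together with an automorphism of $\Lambda$, its \emph{linear part}, that transforms the labels accordingly.

We need graph cohomology only in degree two. The group $H^2_T(\Gamma)$ consists of the maps $f\colon V(\Gamma)\to\Lambda$ whose difference across each edge is a multiple of the label of that edge. Its quotient by the constant maps is $H^2(\Gamma)$. Using $\Lambda\otimes\QQ$ instead defines $H^2_T(\Gamma;\QQ)$ and $H^2(\Gamma;\QQ)$. For a rational GKM manifold $M$ with graph $\Gamma$, restricting equivariant classes to the fixed points induces an isomorphism \cite{GKM}
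\begin{equation}\label{eq:GKM}
H^2(M;\QQ)\cong H^2(\Gamma;\QQ).
\end{equation}

\subsection{GKM fiber bundles}

We list the properties of a GKM fiber bundle $\Gamma'\to B$ that we use; for the full definitions see \cite{GSZ} and \cite[Section 2.2]{GKWZ}. The vertices over a vertex $v$ of $B$ and the \emph{vertical} edges between them form a GKM graph $\Gamma'_v$. The remaining edges are \emph{horizontal}: an edge $e$ of $B$ from $v$ to $v'$, with label $\alpha$, has exactly one lift at each vertex over $v$, and this lift has label $\alpha$. Following the lifts gives an isomorphism of GKM graphs $\Phi_e\colon\Gamma'_v\to\Gamma'_{v'}$, which acts on edges by a compatible connection. Its linear part $\Psi_e$ therefore satisfies $\Psi_e\chi\equiv\pm\chi \bmod\alpha$ for all labels $\chi$ of $\Gamma'_v$.

In a \emph{fiberwise signed} bundle, the labels of the oriented vertical edges carry signs that are respected by the connection and by the $\Psi_e$. The only consequence we need is that
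\begin{equation}\label{eq:signed}
\Psi_e\chi\equiv\chi \mod\alpha\qquad\text{for all labels $\chi$ of $\Gamma'_v$.}
\end{equation}
By an equivariant fiber bundle of (rational) GKM manifolds we mean one whose base, total space and fibers over fixed points are such manifolds.

\subsection{Flag manifolds}

From now on $T$ is a maximal torus of a compact simply connected Lie group $G$, with positive roots $\Delta_+$ and Weyl group $W=N_G(T)/T\subset G/T$. We write $\sigma_\beta$ for the reflection in a root $\beta$. An element $w=\dot wT\in W$ acts on $\Lambda$ by $(w\chi)(t)=\chi(\dot w^{-1}t\dot w)$. The manifold $G/T$ is simply connected and GKM. Its graph $\Gamma$ has vertex set $W$ and, for each $u\in W$ and $\beta\in\Delta_+$, an edge from $u$ to $u\sigma_\beta$ with label $u\beta$ \cite{GHZ}. Regarded as elements of $\Lambda$, these labels form the \emph{signed structure} of $\Gamma$.

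The centralizer $C_G(K)$ of a subtorus $K\subset T$ is connected \cite[Corollary 4.51]{Kna}. If no root is trivial on $K$, then $C_G(K)$ has the same Lie algebra as $T$ and so equals $T$. In this case
\begin{equation}\label{eq:regular}
(G/T)^K=W,
\end{equation}
because $K\subset gTg^{-1}$ implies $gTg^{-1}\subset C_G(K)=T$.

\subsection{Quasitoric manifolds}\label{sec:quasitoric}

Let $B$ be a $2$-regular GKM graph with vertices $v_1,\dots,v_n$ and edges $e_i$ from $v_i$ to $v_{i+1}$, labeled $\pm\alpha_i$. In this subsection indices are taken modulo $n$. Put $K_i=\ker\alpha_i$ and assume that $T'=\bigcap_iK_i$ is connected.

Since $\alpha_{i+1}\equiv\pm\alpha_{i-1}\bmod\alpha_i$, the group $K_{i-1}\cap K_i$ is independent of $i$ and hence equals $T'$. Thus $(\alpha_{i-1},\alpha_i)\colon T/T'\to S^1\times S^1$ is an isomorphism, and $T/T'$ is the product of the two circles $K_{i-1}/T'$ and $K_i/T'$. In particular each $K_i$ is connected. Choose isomorphisms $\lambda_i\colon S^1\to K_i/T'$ and let $\lambda\colon(S^1)^n\to T/T'$ be their product.

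We realize $B$ by the usual quotient construction; see \cite{DJ} and \cite[Section 7.3]{BP}. For $n\geq3$, take a convex $n$-gon in $\RR^2$, given by affine inequalities $\ell_1,\dots,\ell_n\geq0$ in cyclic order, and set
\[
\widetilde X=\{(p,z)\in\RR^2\times\CC^n \mid |z_i|^2=\ell_i(p)\text{ for all }i\},\qquad X=\widetilde X/\ker\lambda .
\]
The group $\ker\lambda$ acts freely on the smooth manifold $\widetilde X$, and $X$ is a quasitoric manifold for $(S^1)^n/\ker\lambda=T/T'$. For $n=2$ the map $\lambda$ is an isomorphism, and we take $X=\widetilde X=S^4\subset\RR\times\CC^2$.

In both cases $X$ is a simply connected GKM manifold with graph $B$. The edge $e_i$ is the sphere $S_i=\{z_i=0\}$, whose fixed points we again call $v_i$ and $v_{i+1}$. The isotropy group is $K_i$ on $S_i^\circ=S_i\setminus\{v_i,v_{i+1}\}$, and it is $T'$ on the dense open set $X^\circ=X\setminus\bigcup_iS_i$. We cover $X$ by the invariant open sets
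\[
U_i=X^\circ\cup S_{i-1}^\circ\cup S_i^\circ\cup\{v_i\}.
\]
For $i\neq j$, the set $U_i\cap U_j$ is the union of $X^\circ$ and those $S_k^\circ$ for which $e_k$ joins $v_i$ and $v_j$.

The \emph{angle coordinate}
\[
\theta\colon X^\circ\longrightarrow T/T',\qquad \theta=\prod_{j=1}^n\lambda_j\bigl(z_j/|z_j|\bigr),
\]
is well defined, smooth and equivariant. Modulo $K_i$ its $i$-th factor disappears, so
\begin{equation}\label{eq:theta}
\theta \bmod K_i\quad\text{extends to a smooth map}\quad X^\circ\cup S_i^\circ\longrightarrow T/K_i .
\end{equation}

\section{Automorphisms of the graph of $G/T$}\label{sec:autos}

In the terminology of \cite{GKWZ}, the automorphisms of $\Gamma$ of \emph{Type 1} are the translations $L_w\colon u\mapsto wu$, with linear part $w\in W$. They preserve the signed structure. Those of \emph{Type 2} are induced by automorphisms of $G$ that preserve $T$. They fix the vertex $1$.

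\begin{lemma}\label{lem:decomposition}
An automorphism $\Phi$ of $\Gamma$ that preserves the signed structure factors uniquely as $\Phi_1\circ\Phi_2$, with $\Phi_k$ of Type $k$. The linear part $\tau$ of $\Phi_2$ permutes the simple roots, and it moves one of them if $\Phi_2\neq\Id$.
\end{lemma}

\begin{proof}
Evaluating at the vertex $1$ shows that we must take $\Phi_1=L_w$ with $w=\Phi(1)$, and $\Phi_2=L_w^{-1}\circ\Phi$. Then $\Phi_2$ fixes $1$, so $\tau$ permutes the set $\Delta_+$ of signed labels there. Being linear, $\tau$ permutes the simple roots and preserves root strings, so it is a symmetry of the Dynkin diagram. Every such symmetry comes from an automorphism of the simply connected group $G$ that preserves $T$ \cite[Theorem 7.8]{Kna}.

An automorphism of $\Gamma$ is determined by its linear part and the image of one vertex, because $\Gamma$ is connected and the labels at each vertex are distinct. Hence $\Phi_2$ is of Type 2, and it is the identity if $\tau$ fixes all simple roots.
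\end{proof}

\section{Realizability}\label{sec:real}

Let $\Gamma\to\Gamma'\to B$ be a GKM fiber bundle, with $B$ as in Section \ref{sec:quasitoric}, and identify $\Gamma'_{v_1}$ with $\Gamma$. After reparametrizing $T$ we may assume that this identification preserves labels. For $1\leq i\leq n+1$ and $u\in W$ put
\[
(i,u)=\Phi_{e_{i-1}}\circ\dots\circ\Phi_{e_1}(u),\qquad A_i=\Psi_{e_{i-1}}\circ\dots\circ\Psi_{e_1},
\]
so that $(1,u)=u$ and $A_1=\Id$. The \emph{twist} is $\Phi=\Phi_{e_n}\circ\dots\circ\Phi_{e_1}$. Its linear part is $A_{n+1}$, and $(n+1,u)=(1,\Phi(u))$. In this notation the edges of $\Gamma'$ are
\begin{itemize}
\item the vertical edges from $(i,u)$ to $(i,u\sigma_\beta)$, with label $A_i(u\beta)$;
\item the horizontal edges from $(i,u)$ to $(i+1,u)$, with label $\alpha_i$.
\end{itemize}
For every root $\beta$, the weights $A_i\beta$ and $\alpha_i$ label different edges at $(i,1)$. They are therefore linearly independent.

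\begin{theorem}\label{thm:main}
Suppose that the twist preserves the signed structure of $\Gamma$, and write $\Phi=L_w\circ\Phi_2$ as in Lemma \ref{lem:decomposition}.
\begin{enumerate}[label=$(\roman*)$]
\item If $\Phi_2=\Id$ and the bundle is fiberwise signed, then it is induced by a smooth equivariant fiber bundle $Z\to X$ of GKM manifolds, with $X$ as in Section \ref{sec:quasitoric}. The fibers over the fixed points are twisted equivariantly diffeomorphic to $G/T$.
\item If $\Phi_2\neq\Id$, then $H^2(\Gamma')\to H^2(\Gamma)$ is not onto, with either integral or rational coefficients. The bundle is not induced by an equivariant fiber bundle of GKM manifolds, nor by one of rational GKM manifolds with simply connected base.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of $(i)$]
Write $w=\dot wT$, and define $\rho_1,\dots,\rho_{n+1}\in\Aut(T)$ by $\chi\circ\rho_i=A_i\chi$ for all $\chi\in\Lambda$. Since $A_1=\Id$ and $A_{n+1}=w$, we have
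\[
\rho_1(t)=t,\qquad \rho_{n+1}(t)=\dot w^{-1}t\dot w .
\]
By \eqref{eq:signed}, $A_{i+1}\beta\equiv A_i\beta\bmod\alpha_i$ for all roots $\beta$. So the homomorphism
\[
\delta_i\colon T\longrightarrow T,\qquad \delta_i(t)=\rho_{i+1}(t)\rho_i(t)^{-1},
\]
maps the connected group $K_i$ into the common kernel of the roots, which is finite. Hence $\delta_i$ factors through $T/K_i$. In particular all $\rho_i$ restrict to the identity on $T'$. For $i=n+1$ this says that $\dot w$ lies in the connected group $C_G(T')$. Choose a smooth path $\gamma\colon(0,\infty)\to C_G(T')$ with $\gamma(r)=1$ for $r\leq\frac12$ and $\gamma(r)=\dot w$ for $r\geq2$.

\medskip
\noindent\emph{The bundle.} On $X^\circ$ put $h_1=\gamma(|z_1|/|z_n|)$ and $h_2=\dots=h_n=1$, and define
\[
g_{ij}=\rho_i(\theta)\,h_ih_j^{-1}\,\rho_j(\theta)^{-1}\colon X^\circ\longrightarrow G,\qquad 1\leq i,j\leq n.
\]
Here both occurrences of $\theta(x)$ stand for the same representative in $T$. Another representative conjugates $h_ih_j^{-1}$ by an element of $T'$, which has no effect. Thus $g_{ij}$ is well defined and smooth. As the $h_i$ are invariant and $\theta$ is equivariant,
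\begin{equation}\label{eq:cocycle}
g_{ii}=1,\qquad g_{ij}g_{jk}=g_{ik},\qquad g_{ij}(tx)=\rho_i(t)\,g_{ij}(x)\,\rho_j(t)^{-1}.
\end{equation}
We have $h_1=1$ near $S_1^\circ$ and $h_1=\dot w$ near $S_n^\circ$. Therefore
\begin{equation}\label{eq:edges}
\begin{aligned}
g_{i+1,i}&=\delta_i(\theta) &&\text{near $S_i^\circ$, for $i<n$,}\\
g_{1n}&=\theta\,\dot w\,\rho_n(\theta)^{-1}=\dot w\,\delta_n(\theta) &&\text{near $S_n^\circ$.}
\end{aligned}
\end{equation}
By \eqref{eq:theta}, these maps and their inverses extend smoothly across the respective $S_i^\circ$. So every $g_{ij}$ extends smoothly to $U_i\cap U_j$, and \eqref{eq:cocycle} continues to hold because $X^\circ$ is dense.

Let $Z\to X$ be the smooth $G/T$-bundle obtained by identifying $(x,y)\in U_j\times G/T$ with $(x,g_{ij}(x)y)\in U_i\times G/T$. By the last identity in \eqref{eq:cocycle}, the actions
\[
t\cdot(x,y)=(tx,\rho_i(t)y)\qquad\text{on } U_i\times G/T
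\]
combine to a smooth action on $Z$ that covers the action on $X$.

\medskip
\noindent\emph{Its graph.} Base and fiber are simply connected, with free cohomology concentrated in even degrees. So $Z$ is simply connected, hence orientable, and $H^{\mathrm{odd}}(Z;\ZZ)=0$ by the Serre spectral sequence. It remains to find the one-skeleton.

Orbits over $X^\circ$ have dimension at least two. The fiber over $v_i$ is $G/T$ with the action pulled back along $\rho_i$. It supplies the vertices $(i,u)$ and the vertical edges, with labels $(u\beta)\circ\rho_i=A_i(u\beta)$.

A point over $S_i^\circ$ lies in the one-skeleton exactly if it is fixed by the torus $K_i$. Since $A_i\beta$ and $\alpha_i$ are independent, no root $\beta$ is trivial on $\rho_i(K_i)$. By \eqref{eq:regular}, these points form the subset $S_i^\circ\times W$ of $U_i\times G/T$. As $\delta_i$ takes values in $T$, the transition \eqref{eq:edges} carries $S_i^\circ\times\{u\}$ to $S_i^\circ\times\{u\}$ if $i<n$, and to $S_n^\circ\times\{wu\}$ if $i=n$. Its closure is thus a smooth equivariant section over $S_i$, that is, an invariant sphere of weight $\alpha_i$ joining $(i,u)$ to $(i+1,u)$. These spheres are the horizontal edges of $\Gamma'$.
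\end{proof}

For $(ii)$ we use the following form of the Leray--Hirsch argument.

\begin{lemma}\label{lem:LH}
Suppose that $\Gamma'\to B$ is induced by an equivariant fiber bundle $M\to Y$ of rational GKM manifolds, and that $Y$ is simply connected or satisfies $H^{\mathrm{odd}}(Y;\ZZ)=0$. Then $H^2(\Gamma';\QQ)\to H^2(\Gamma;\QQ)$ is onto.
\end{lemma}

\begin{proof}
If $Y$ is simply connected, the rational Serre spectral sequence is concentrated in even degrees and collapses. So restriction to the fiber is onto, and \eqref{eq:GKM} gives the claim.

The second assumption implies the first. Indeed, the $2$-torus $T/T'$ acts effectively, with fixed points, on the closed orientable $4$-manifold $Y$. If $H^{\mathrm{odd}}(Y;\ZZ)=0$, such an action is locally standard with acyclic orbit space \cite[Theorem 2]{MP}, which is then a disk. So the free part is the product of an open disk and an orbit, and its complement has codimension two. Hence $\pi_1(Y)$ is generated by loops in one orbit, and these contract when the orbit is moved to a fixed point.
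\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $(ii)$]
For $f\in H^2_T(\Gamma';\QQ)$ and $\beta\in\Delta_+$, put $d_i=f(i,1)-f(i,\sigma_\beta)$. The vertical edge between these two vertices and the two horizontal edges leaving them give
\begin{equation}\label{eq:ladder}
d_i\in\QQ\,A_i\beta,\qquad d_{i+1}-d_i\in\QQ\,\alpha_i .
\end{equation}
Since $A_i\beta$ and $\alpha_i$ are independent, $d_{i+1}=0$ implies $d_i=0$. Thus $d_{n+1}=0$ implies $d_1=0$.

By Lemma \ref{lem:decomposition} there is a simple root $\beta$ such that $\tau\beta$ is a different simple root. We have $\Phi(1)=w$ and $\Phi(\sigma_\beta)=w\sigma_{\tau\beta}$. Let $\omega\in\Lambda$ be the fundamental weight belonging to $\beta$, so that $\sigma_\beta\omega=\omega-\beta$ and $\sigma_{\tau\beta}\omega=\omega$. The map $u\mapsto u\omega$ lies in $H^2_T(\Gamma)$, because $\omega-\sigma_\eta\omega\in\ZZ\eta$ for every root $\eta$. An extension $f$ of this map to $\Gamma'$ would have
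\[
d_{n+1}=w\omega-w\sigma_{\tau\beta}\omega=0,\qquad d_1=\omega-\sigma_\beta\omega=\beta\neq0,
\]
which is impossible. Constant maps do extend, so the class of $u\mapsto u\omega$ is not in the image of $H^2(\Gamma')$, even rationally. The remaining assertions follow from Lemma \ref{lem:LH}.
\end{proof}

\section{Examples concerning the hypotheses}\label{sec:examples}

In both examples $G=\SU(2)\times\SU(2)$, with fundamental weights $\omega_1,\omega_2$ and positive roots $2\omega_1,2\omega_2$. We use the basis $a,b$ of $\Lambda$ determined by $\omega_1=a+b$ and $\omega_2=a+2b$.

\subsection{Signs}

\begin{example}\label{ex:signs}
Let $B$ be the quadrilateral with labels $a,b,a,b$, and define $r\in\Aut(\Lambda)$ by $r(a)=-a$ and $r(b)=b$. Label the product graph $B\times\Gamma$ as in Section \ref{sec:real}, with $A_2=r$ and all other $A_i$ equal to $\Id$. Since $r\chi\equiv\chi\bmod a$ and $r\chi\equiv-\chi\bmod b$, the product connection is compatible. We obtain a GKM fiber bundle whose twist, including its linear part, is the identity.

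Apply \eqref{eq:ladder} with $\beta=2\omega_1$ and write $d_i=c_iA_i\beta$. Then $c_1=c_2=-c_3=-c_4=-c_5$, while $d_5=d_1$. So $d_1=0$ for every $f$, and $u\mapsto u\omega_1$ does not extend. By Lemma \ref{lem:LH}, the bundle has no realization over a quasitoric manifold. In particular a twist that preserves signs does not by itself make a bundle fiberwise signed, and \cite[Lemma 5.1]{GKWZ} has to be read with the $\Psi_e$ subject to \eqref{eq:signed}.
\end{example}

\begin{remark}\label{rem:signs}
Let $G$ be arbitrary, and suppose that a GKM fiber bundle with twist $L_w$ satisfies the conclusion of $(i)$. Then it can be made fiberwise signed without changing the twist.

To see this, let $\mu$ be the sum of the fundamental weights. By Lemma \ref{lem:LH}, the map $u\mapsto u\mu$ extends to some $f\in H^2_T(\Gamma';\QQ)$. Since $b_2(G/T)=\dim T$, the maps $u\mapsto u\nu$ with $\nu\in\Lambda\otimes\QQ$ represent each class of $H^2(\Gamma;\QQ)$ exactly once. So $f(i,u)=\kappa_i+A_i(u\mu_i)$ for suitable $\kappa_i,\mu_i$, with $\mu_1=\mu_{n+1}=\mu$. Now \eqref{eq:ladder} says that
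\[
\langle\mu_{i+1},\beta^\vee\rangle A_{i+1}\beta\equiv\langle\mu_i,\beta^\vee\rangle A_i\beta \mod \QQ\,\alpha_i\qquad\text{for all }\beta\in\Delta_+ .
\]
Inductively, $\langle\mu_i,\beta^\vee\rangle=\pm\langle\mu,\beta^\vee\rangle$. Applied to the simple coroots and to the highest coroot of each simple factor, this gives $\mu_i=\varepsilon_i\mu$, where $\varepsilon_i\in\Aut(\Lambda)$ is $\pm\Id$ on each simple factor. Replacing $A_i$ by $A_i\varepsilon_i$ changes neither the unsigned labels nor the twist. As $\alpha_i$ is primitive, the displayed congruence then becomes \eqref{eq:signed}, and the signed labels $A_i(u\beta)$ make the bundle fiberwise signed.
\end{remark}

\subsection{Coefficients}

\begin{example}\label{ex:rational}
Let $S^2_a$ and $S^2_b$ be the spheres on which $T$ acts with weights $a$ and $b$, with fixed points $\pm N$. Viewing $S_b^2$ as $\PP(\CC_{\omega_1}\oplus\CC_{\omega_2})$, let $E$ be its tautological line bundle, with weight $\omega_1$ at $N$ and $\omega_2$ at $-N$. Put $F_q=\PP(E_q\oplus E_q^*)$ and
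\[
\widetilde M=\{(p,q,y,y')\mid p\in S^2_a,\ q\in S^2_b,\ y\in F_q,\ y'\in F_{-q}\}.
\]
This is an equivariant $S^2\times S^2$-bundle over $S^2_a\times S^2_b$. It is a GKM manifold, with weights $a,b,2\omega_1,2\omega_2$ up to sign at every fixed point.

The involution $(p,q,y,y')\mapsto(-p,-q,y',y)$ is free, commutes with $T$, preserves orientation, and moves each sphere of the one-skeleton off itself. The same is true of the induced involution of the base. The quotient
\[
M\longrightarrow(S^2_a\times S^2_b)/\pm1
\]
is therefore an equivariant fiber bundle of rational GKM manifolds.

Its base graph has the two vertices $[N,N]$ and $[-N,N]$, and the fiber over each is $F_N\times F_{-N}=G/T$. Transport along the edge labeled $a$ is the identity. Transport along the edge labeled $b$ is induced by exchanging the two factors of $G$; its linear part exchanges $\omega_1$ and $\omega_2$ and so is the identity modulo $b$. Thus the bundle of graphs is fiberwise signed, and its twist is a nontrivial automorphism of Type 2 that preserves signs. Hence the last claim of Theorem \ref{thm:intro} $(ii)$ does not extend to all rational GKM manifolds.
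\end{example}

\end{document}
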